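# A product formula of Mumford forms over valued fields, and the Ruelle zeta values of arithmetic Schottky groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the product formula of Mumford forms for Schottky groups over any complete valued field, and express Zograf's product by finitely many contour integrals. For every arithmetic Schottky group over a $p$-adic field, we then evaluate the Ruelle zeta function at all positive integers, up to algebraic factors. The values are given by periods and by a derivative at $-1$ of a $p$-adic Shintani zeta function.

## 1. Introduction

Let $\mathcal M_g$ be the moduli stack over $\mathbb Z$ of smooth curves of genus $g>1$, and let $\lambda_k$ be the determinant of the bundle of regular $k$-forms. Put $d_k=6k^2-6k+1$. Mumford [M] constructed isomorphisms $\mu_k:\lambda_k\to\lambda_1^{d_k}$, which are unique up to sign. For a Schottky group $\Gamma$ of rank $g$, uniformizing a curve $X_\Gamma$, put
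$$Z(k)=\prod_{\{\gamma\}}\prod_{m\ge k}(1-q_\gamma^m),\qquad R_\Gamma(k)=\prod_{\{\gamma\}}(1-q_\gamma^k)^{-1}=\frac{Z(k+1)}{Z(k)}.$$
Here $\{\gamma\}$ runs over the primitive conjugacy classes and $q_\gamma$ is the multiplier.

Over $\mathbb C$, Ichikawa [I2] (see also [I3, I4]) expressed $\mu_k$ by $Z(1)^{d_k}/Z(k)$, starting from formulas of Zograf [Z] and McIntyre–Takhtajan [MT]. He deduced a rationality theorem for Ruelle zeta values. It involves the periods $\Omega_k$ of rational bases of $k$-forms, and the number
$$c(\Gamma)=Z(1)/\Omega_1,$$
whose nature he left open. We first remove the restriction on the base field.

**Theorem** (cf. Theorem 4.1 and Corollary 4.2). *Let $\Gamma$ be a Schottky group over any complete valued field. Let $s_k\in\lambda_k$ be $Z(k)$ times the exterior product of a basis of $k$-forms with period $1$. Then $\mu_k(s_k)=\pm s_1^{d_k}$. Moreover, $c(\Gamma)^{12}$ is given by a finite formula in terms of one differential on $X_\Gamma$.*

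Our main result evaluates $c(\Gamma)$. Let $F\subset\mathbb C_p$ be a totally real number field, $\mathfrak p$ the induced prime, and $B$ a totally definite quaternion algebra over $F$ split at $\mathfrak p$. A Schottky group $\Gamma\subset B^\times/F^\times\subset PGL_2(F_\mathfrak p)$ is *arithmetic* if it is commensurable with the unit group of an $O_F[1/\mathfrak p]$-order. Then $X_\Gamma$ is defined over $\overline{\mathbb Q}$ [C, V], and we take $\Omega_k$ for $\overline{\mathbb Q}$-bases.

Let $\log$ be Iwasawa's logarithm, and let $\equiv$ denote congruence modulo the $\mathbb Q$-vector space $\mathbb L=\log\overline{\mathbb Q}^\times$. Thus $\log x\equiv0$ exactly when $x$ is algebraic. In Section 5 we define $\mathfrak z(F)\in\mathbb C_p/\mathbb L$ by explicit integrals over Shintani cones. It is minus the logarithmic derivative at $-1$ of the $p$-adic Shintani zeta function, taken in the direction of the embedding $F\subset\mathbb C_p$.

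**Theorem** (cf. Theorem 8.1 and Corollary 8.2). *For every arithmetic Schottky group and every $k\ge1$,*
$$\log c(\Gamma)\equiv\frac{g-1}{3}\,\mathfrak z(F),\qquad \log R_\Gamma(k)\equiv\log\frac{\Omega_{k+1}}{\Omega_k}+4k(g-1)\,\mathfrak z(F).$$
*If $F/\mathbb Q$ is Galois and $\zeta_{F,p}$ is its $p$-adic zeta function, then*
$$\mathfrak z(F)\equiv-\frac1{[F:\mathbb Q]}\,\frac{\zeta_{F,p}'(-1)}{\zeta_{F,p}(-1)}.$$

There is no condition on $p$, and $\Gamma$ need not be a congruence subgroup. We do not determine the algebraic factors, nor decide whether $c(\Gamma)$ is transcendental.

The first proof uses sewing [Se] and the stress tensor [BS, MT]. The second evaluates a sum over CM points in two ways, following the pattern of Yuan's archimedean height formula [Y]. Archimedean Selberg zeta values were related to such heights by Freixas i Montplet [Fre]. Sums over $p$-adic CM divisors of degree zero are treated in [Da, BDGR] by families of modular forms.

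The units of $F$ obstruct deforming an Eisenstein series along a single embedding, so we use group cohomology instead. We pass to $GL_2$ as in Jacquet [J], and compare a winding class with an Eisenstein class, an idea of Darmon–Pozzi–Vonk [DPV] over $\mathbb Q$. The Eisenstein class is a version of the Shintani cocycle of [CDG]. Invariants like $\mathfrak z(F)$, taken at $s=0$, are studied by Kashio–Yoshida [KY].

## 2. Schottky groups and Fredholm determinants

2.1. In Sections 2–4 we ignore signs. After extending scalars, the base field $\mathbf K$ is $\mathbb C$ or a complete algebraically closed non-archimedean field.

Choose generators $\gamma_1,\dots,\gamma_g$, with $\gamma_{-i}=\gamma_i^{-1}$, and open discs $D_a$ with boundaries $C_a$ $(a=\pm1,\dots,\pm g)$, such that the sets $D_a\cup C_a$ are disjoint and $\gamma_a$ maps the exterior of $C_{-a}$ onto $D_a$. Over $\mathbb C$ the $C_a$ are analytic Jordan curves. Otherwise they are circles [GP, Ch. I]. Take a coordinate $z$ with $\infty$ outside these sets. Then
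$$\gamma_a(z)=z_a+\rho_a/t_{-a},\qquad t_a=z-z_a,\qquad \rho_{-a}=\rho_a .$$
Write $\oint_a$ for the integral along $C_a$, normalized by $\oint_a dt_a/t_a=1$.

Let $V_k$ be the space of forms $v(z)dz^{1-k}$ with $v$ a polynomial of degree $\le2k-2$. The Eichler cohomology is the cokernel of
$$\partial:V_k\to V_k^g,\qquad \partial v=(v-\gamma_{-i}^*v)_i.$$
It pairs with regular $k$-forms by $\sum_i\oint_i\varphi\,\xi_i$. For $k>1$, take a basis of it which, together with $\partial1,\dots,\partial z^{2k-2}$, has determinant $\pm1$ in the monomial basis of $V_k^g$. For $k=1$, take the standard basis.

The *period* $\Omega_k$ of a basis $\{\varphi_m\}$ of regular $k$-forms is the determinant of the pairing. Put
$$s_k=Z(k)\,\Omega_k^{-1}\bigwedge\nolimits_m\varphi_m .$$
It does not depend on the coordinate, because $PGL_2$ acts on $V_k$ with determinant $1$.

2.2. Let $\mathcal B_a$ be the algebra of analytic functions on $C_a$, or the Sobolev algebra $H^1(C_a)$ if $\mathbf K=\mathbb C$. Then $\mathcal B_a=\mathcal B_a^+\oplus\mathcal B_a^-$, where functions in $\mathcal B_a^+$ extend inside, and those in $\mathcal B_a^-$ extend outside and vanish at $\infty$.

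Put $\mathcal A=\bigoplus_a\mathcal B_a^-$, and regard $u=\sum u_a\in\mathcal A$ as the form $u\,dz^k$. Define $\delta_k,\delta_k^0:\mathcal A\to\bigoplus_{i>0}\mathcal B_i$ and $\pi_k$ by
$$\delta_ku=(u-\gamma_{-i}^*u)_i,\qquad\delta_k^0u=(u_i-\gamma_{-i}^*u_{-i})_i,\qquad\pi_ku=\Big(\oint_iuz^jdz\Big)_{i>0,\ 0\le j\le2k-2}.$$
Then $\ker\delta_k=H^0(X_\Gamma,\omega^k((2k-1)\infty))$. We identify its determinant with $\lambda_k$ by means of the polar parts $z^{-j}dz^k$. The kernel of $\delta_k^0$ has the basis
$$t_i^{-j}+(-1)^k\rho_i^{k-j}t_{-i}^{j-2k}\qquad(1\le i\le g,\ 1\le j\le2k-1).\tag{2.1}$$

For a Fredholm operator $S$, put $\operatorname{Det}S=\det\ker S\otimes(\det\operatorname{coker}S)^{-1}$. These lines are multiplicative for compositions and exact sequences. A trace class perturbation induces a canonical isomorphism of them, compatible with these operations [Se]. The construction uses only Fredholm determinants, so it also applies to completely continuous perturbations over non-archimedean fields [S].

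**Proposition 2.1.** *The maps $(\delta_k,\pi_k)$ and $(\delta_k^0,\pi_k)$ are bijective. Under $\operatorname{Det}\delta_k\cong\operatorname{Det}\delta_k^0$, the element $s_k$ corresponds to the exterior product of (2.1).*

*Proof.* The second map is bijective because $\gamma_{-i}^*\mathcal B_{-i}^-=t_i^{1-2k}\mathcal B_i^+$. Direct substitution gives $(\delta_k,\pi_k)=(\delta_k^0,\pi_k)(1-\mathcal L)$, where
$$(\mathcal Lu)_a=\gamma_{-a}^*\sum_{b\ne-a}u_b$$
is of trace class. Expand $\det(1-\mathcal L)$ over primitive cyclic words [A]. The word $\gamma$ acts on the $k$-forms on a disc with eigenvalues $q_\gamma^m$, $m\ge k$. Hence $\det(1-\mathcal L)=Z(k)\neq0$.

Over $\mathbb C$, this determinant defines the holomorphic continuation of $Z(1)$. It is still nonzero, since a regular $1$-form with all $\oint_i=0$ vanishes.

It follows that the exterior product of (2.1) corresponds to $Z(k)$ times that of the basis of $\ker\delta_k$ dual to $\pi_k$. Finally, pairing $u\in\ker\delta_k$ with $\partial z^j$ gives the coefficient of $z^{-j-1}$ at $\infty$. So this dual basis gives $\Omega_k^{-1}\bigwedge\varphi_m$. $\square$

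## 3. Multiplication by a differential

Let $f\,dz^l$, $l\ge0$, be a nonzero meromorphic $l$-form on $X_\Gamma$. Represent its divisor $\sum n_PP$ in the fundamental domain, and assume that it avoids $\infty$ and the $C_a$. Write $f\sim f_\infty z^{-2l}$ at $\infty$. On $C_a$ there is a unique factorization
$$f=G_a\,t_a^{m_a}f_a^+f_a^-,\qquad f_a^+(z_a)=f_a^-(\infty)=1,$$
with $f_a^+$ a unit inside and $f_a^-$ a unit outside. Over $\mathbb C$, one has $\log G_a=\oint_a\log(t_a^{-m_a}f)\,dt_a/t_a$. Put
$$J(f)=f_\infty^{-2}\prod_aG_a\prod_{i=1}^g\rho_i^l .$$

**Proposition 3.1.** *For $k\ge1$, the isomorphism*
$$\lambda_{k+l+1}\lambda_{k+l}^{-1}\lambda_{k+1}^{-1}\lambda_k\cong\bigotimes\nolimits_P\omega_P^{n_P}$$
*defined by multiplication by $f$ sends $s_{k+l+1}s_{k+l}^{-1}s_{k+1}^{-1}s_k$ to $J(f)^{-1}\bigotimes_P(dz)^{n_P}$.*

*Proof.* Multiplication by $f$ carries $\delta_k$ to $\delta_{k+l}|f\mathcal A$. The spaces $\mathcal A$ and $f\mathcal A$ are commensurable. Monomials in $z-P$ and $1/z$ trivialize their relative determinant, independently of $k$. Let $a_k$ be the factor by which $f$ then multiplies the generators of Proposition 2.1.

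On polar parts at $\infty$, multiplication by $f$ has determinant $f_\infty^{2k-1}$. So $s_{k+l}/s_k$ goes to $a_k^{-1}f_\infty^{2k-1}$ times the monomial generator. It remains to prove $a_{k+1}/a_k=\prod_iG_iG_{-i}\rho_i^l$.

Modulo trace class operators, $f$ acts on $\mathcal A$ by the Toeplitz operator $T(f):(u_a)\mapsto((fu_a)^-)$, and $\delta^0_{k+l}T(f)$ equals $f\delta_k^0$. Up to a factor independent of $k$, the number $a_k$ is therefore a product of contributions $a_k(f)$ of the spaces $\mathcal B_i^-\oplus\mathcal B_{-i}^-$.

These contributions are defined for any invertible form on $C_i$. Since $T(ff')-T(f)T(f')$ is of trace class, $a_k(ff')$ equals $a_{k+l'}(f)a_k(f')$ up to a factor independent of $k$. Thus four cases suffice.

(i) Let $l=0$ and $f\in(\mathcal B_i^+)^\times$. The operators $\delta_k^0T(f)$ and $f\delta_k^0$ agree on $\{u_{-i}:\gamma_{-i}^*u_{-i}\in\mathcal B_i^+\}$, which they map isomorphically onto $\mathcal B_i^+$. They also agree on the quotients. So $a_k(f)$ is the determinant of $f$ on $t_i^{1-2k}\mathcal B_i^+/\mathcal B_i^+$, namely $f(z_i)^{2k-1}$.

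(ii) For $l=0$ and $f=f_i^-$, exchanging $i$ and $-i$ gives $a_k(f)=1$.

(iii) For the form $dt_i/t_i$ the two operators are equal, and $T(f)$ is injective. It maps (2.1) to the vectors of weight $k+1$ with $2\le j\le2k$. The other two vectors map to $t_i^{-1}$ and $\rho_i^{-k}t_{-i}^{-1}$ in $\operatorname{coker}T(f)$. So $a_k(f)=\rho_i^k$.

(iv) For the form $dt_i$, the same argument leaves the vectors with $j=2k,\,2k+1$, and gives $a_k(f)=\rho_i^{2k-1}$.

Hence $a_{k+1}(f)/a_k(f)=G_i^2\rho_i^{2l+m_i}$. This proves the claim, since $G_{-i}=\pm G_i\rho_i^{l+m_i}$. $\square$

## 4. Product formula of Mumford forms

Let $\mathcal D:\langle\omega,\omega\rangle\to\lambda_1^{12}$ be Deligne's isomorphism [De]. The target in Proposition 3.1 is $\langle\omega,\omega\rangle^l$. The only units on $\mathcal M_g$ are $\pm1$ [MB], so that isomorphism is compatible with $\mathcal D$ and the $\mu_k$.

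**Theorem 4.1.** $\mu_k(s_k)=\pm s_1^{d_k}$.

*Proof.* Put $r_k=\mu_k(s_k)/s_1^{d_k}$.

*Step 1: integrality.* Let $A=\mathbb Z[z_a,(z_a-z_b)^{-1}][[\rho_1,\dots,\rho_g]]$. The equations $t_it_{-i}=\rho_i$ define a stable curve over $A$, which is the generalized Tate curve of [I1] in other coordinates. It gives the formal completion of the complex family. In the non-archimedean case it specializes to $X_\Gamma$ if $|z_a|\le1$ and $|z_a-z_b|=1$.

Multiply the vectors (2.1) with $j>k$ by $\rho_i^{j-k}$, and apply $\sum_n\mathcal L^n$. Since $\mathcal L$ vanishes modulo $(\rho)$, we obtain sections of $\omega^k((2k-1)\infty)$ over $A$ which reduce to a basis on the nodal curve. Also $Z(k)\in1+(\rho)$. Hence $\prod_i\rho_i^{(k^2-k)/2}s_k$ generates $\lambda_k$ over $A$.

By [M], $\mu_k$ vanishes to order exactly $(k^2-k)/2$ along the boundary. Therefore $r_k\in A^\times$. Likewise, the complex function $r_k$ is holomorphic and nonzero near $\rho=0$.

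*Step 2: variation.* Let $\mathbf K=\mathbb C$ and $k>1$. Choose distinct points $Q_n$ such that $L=\omega^k(-\sum Q_n)$ has no cohomology, and nonzero cotangent vectors $\eta_n$ at them. Let $\sigma_k=\bigwedge\varphi_m$, where $\varphi_m(Q_n)=\delta_{mn}\eta_n^k$. Expand the Cauchy kernel of $L$ as
$$S(z,w)=\frac1{z-w}+a(w)+b(w)(z-w)+\cdots,$$
and put $T_k=b-ka'$. Expanding $\phi'(z)^k\phi'(w)^{1-k}/(\phi(z)-\phi(w))$ shows that $T_k$ transforms as a quadratic differential, up to $-d_k/6$ times the Schwarzian derivative.

Reglue the surface along a closed curve by a vector field $v$, so that sections satisfy $u_{\rm out}=\exp(\theta\operatorname{Lie}_v)u_{\rm in}$. We claim that, in a Schottky coordinate,
$$\frac d{d\theta}\Big|_{0}\log\frac{s_k}{\sigma_k}=-\oint vT_k\,dz.\tag{4.1}$$

First take a small circle around $Q_n=0$, with $v$ holomorphic inside. The left side is $-v(0)\varphi_n'(0)/\varphi_n(0)-kv'(0)$. The residue of $S$ at $w=0$ is $\varphi_n(z)/\varphi_n(0)$, so the polar part of $T_k$ is $k/w^2+\varphi_n'(0)/(\varphi_n(0)w)$. This gives (4.1).

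Next let the $\rho_i$ be small, let $C_a$ be round with centre $z_a$, and let the $Q_n$ lie outside the discs. Take $v=\sqrt{-1}\,t_i\partial_z$ on $C_i$, which only rotates $\rho_i$. Let $\epsilon$ record the polar part at $\infty$ and the values at the $Q_n$. Then $s_k/\sigma_k=\det(A_1A_0^{-1})$, where $A_1=(\delta_k,\epsilon)$ and $A_0=(\delta_k^0,\pi_k)$.

The logarithmic derivative is the trace of the smoothing operator $\dot A_1A_1^{-1}-\dot A_0A_0^{-1}$. On $C_i$ this operator has the kernel $-\operatorname{Lie}_{v,z}(S-S^0)$, where
$$S^0(z,w)=\frac{(t_i(w)/t_i(z))^{2k-1}}{z-w}.$$
The coefficients of $S^0$ are $a^0=-(2k-1)/t_i$ and $b^0=k(2k-1)/t_i^2$, so $vb^0+kv'a^0=0$. The trace is therefore $-\oint(vb+kv'a)\,dz$, which is (4.1).

As the point chosen for $\infty$ moves, these fields $v$ span all quadratic vector fields. By Serre duality and the injectivity of $\pi_2$ on $\ker\delta_2$, the two kinds of deformations span the tangent space to the moduli of $(X,Q_n,\eta_n)$.

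*Step 3: constancy.* For $k,k'>1$, the quadratic differential $d_{k'}T_k-d_kT_{k'}$ does not depend on the coordinate. Put $r=r_k^{d_{k'}}/r_{k'}^{d_k}$. By (4.1) and analytic continuation, $d\log r$ is given on Teichmüller space by an expression independent of the marking. The mapping class group has finite abelianization, so a power of $r$ descends to $\mathcal M_g(\mathbb C)$.

For $g\ge3$, every holomorphic function there is constant. For $g=2$, we obtain a function on the complement of the discriminant in the space $\mathbb P^6$ of binary sextics. By Step 1 it extends across an open piece of this irreducible hypersurface, hence to $\mathbb P^6$. So it is again constant.

Thus $d\log r_k=d_k\beta$ for all $k>1$, with $\beta$ independent of $k$. By Proposition 3.1 with $l=1$, the form $d\log r_k$ is a quadratic polynomial in $k\ge1$. Since $r_1=1$, we get $\beta=0$. So $r_k$ is a constant unit of $A$, that is, $r_k=\pm1$ in $A$.

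*Step 4: non-archimedean fields.* The data of 2.1 form the analytic domain
$$0<|\rho_i|<\min_{a\ne i}|z_i-z_a|\cdot\min_{a\ne-i}|z_{-i}-z_a|.$$
It is a family of punctured polydiscs over a configuration space, so it is smooth and connected. The curves $X_\Gamma$ form a smooth proper family over it [PT]. The series for $Z(k)$ and $\sum\mathcal L^n$ converge locally uniformly, so $r_k$ is analytic. It equals $\pm1$ on the subdomain described in Step 1, and hence everywhere. $\square$

**Corollary 4.2.** *Let $f$ be as in Section 3, and let $h\,dz$ be a meromorphic $1$-form whose divisor is disjoint from that of $f$. Then*
$$\mathcal D^l\langle f,h\rangle=\pm J(f)\prod_Ph(P)^{n_P}\cdot s_1^{12l}.$$
*If $X_\Gamma$ and the two forms are defined over a subfield $k_0$, then, modulo $k_0^\times$,*
$$c(\Gamma)^{-12l}=J(f)\prod_Ph(P)^{n_P},\qquad\frac{Z(k)}{\Omega_k}=c(\Gamma)^{d_k},\qquad R_\Gamma(k)=\frac{\Omega_{k+1}}{\Omega_k}c(\Gamma)^{12k}.$$

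*Proof.* Combine Proposition 3.1 and Theorem 4.1. $\square$

*Remark.* The Eichler basis used in [I2] has determinant
$$\pm q_1^{-(k^2-k)/2}(1-q_2^{k-1})\prod_{m=1}^{k-1}(1-q_1^m)^2$$
in the sense of 2.1. In the notation of [I2], Theorem 4.1 therefore reads $\mu_k=\pm q_1^{(k^2-k)/2}F(1)^{d_k}/F(k)$. The monomial is absent from the formula printed there, but it is forced by the vanishing of $\mu_k$ along $q_1=0$. This is why our proof does not rely on that formula.

## 5. Shintani invariants

5.1. Let $V$ be a $\mathbb Q$-vector space of dimension $n$. For $w\in V$ and a prime $\ell\ne p$, consider the measure
$$c_w=\delta_0+\delta_w+\dots+\delta_{(\ell-1)w}$$
on $V\otimes\mathbb Q_p$. It is invertible for convolution, since its mass is a $p$-adic unit.

Suppose that $h:V\to\mathbb Q$, and that $h*c$ has finite support for some product $c$ of such measures. For continuous $f$, put
$$\sum\nolimits^{\rm reg}_vh(v)f(v)=\int f\,d\big((h*c)*c^{-1}\big).$$
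This is independent of $c$, is rational for $f=1$, and is zero if $h*c=0$. It is compatible with the following operations:

- multiplication by polynomials, because linear forms act as derivations;
- restriction to compact open sets, because $c_w$ divides $c_{p^rw}$;
- push-forward by linear maps having finite fibres on the support of $h$.

Let $\phi$ be a periodic function on a lattice, with $\phi(0)=0$. Call $w$ *good* if $\phi*c_{Mw}=0$ for some integer $M>0$. Then the sum is defined for the restriction of $\phi$ to any open simplicial cone with good generators.

5.2. Let $\mathcal K_\bullet$ be the complex of germs at $0$ of rational polyhedral chains in $V_{\mathbb R}$. Its homology is $\mathbb Q$ in degree $n$. Let $[w_1,\dots,w_j]$ be the oriented cone on the $w_i$, taken to be zero if they are dependent. Let $[\,\cdot\,]_v\in\mathcal K_j$ be its germ at $v$.

The usual formula for $\partial[w_1,\dots,w_j]$ fails only when some of the $w_i$ satisfy a linear relation with positive coefficients. The error is then invariant under translation along those $w_i$, so its regularized sum vanishes if they are good. Hence
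$$(w_1,\dots,w_j)\longmapsto\sum\nolimits^{\rm reg}_v\phi(v)\,[w_1,\dots,w_j]_v\otimes f(v)\tag{5.1}$$
is a chain map on the oriented chains of the simplex spanned by good vectors. When it is equivariant for an orientation-preserving group, it defines a cohomology class of degree $n-1$.

To evaluate this class on a cycle of a subgroup, we may apply any invariant functional $\mathcal K_n\to\mathbb Q$ taking the fundamental class to $1$. We use multiplicity at an infinitesimal point, which amounts to displacing $v$. Let $\mathbf e\in F\otimes\mathbb R$ be the idempotent of one real place. For $V=F$ we displace by $\varepsilon\mathbf e$. For $V=F^2$, with a basis $v',v''$, we displace by $\varepsilon\mathbf ev'+\varepsilon^2\mathbf ev''$. The displaced point lies on no rational hyperplane. The functional is invariant under upper triangular matrices with totally positive diagonal.

5.3. Put $O=O_F$ and $d=[F:\mathbb Q]$, and let $E$ be the group of totally positive units. Let $\zeta$ be a combination of $d$-tuples of totally positive numbers which represents the fundamental class of $E$. Let $1_\zeta$ be the signed sum of the indicator functions of its displaced cones. A degree argument gives $\sum_{\epsilon\in E}1_\zeta(\epsilon y)=1$ for $y\gg0$ [CDG].

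Let $\mathfrak l$ be a prime of degree one and odd norm $\ell\ne p$. Let $\vartheta$ be either
$$\vartheta_0(\mathfrak m)=\mathrm N\mathfrak m\,(\ell\,1_{\mathfrak l\mid\mathfrak m}-1),$$
or a quadratic character $\chi$ of conductor $\mathfrak l$, odd at all real places, with $\chi(\mathfrak p)=-1$. Put
$$\Sigma(\vartheta)=\sum_{\mathfrak a}\ \sum\nolimits^{\rm reg}_{y\in\mathfrak a\setminus\mathfrak{pa}}\vartheta(y\mathfrak a^{-1})\,1_\zeta(y)\,(1,\log y)\ \in\ \mathbb Q\oplus\mathbb C_p/\mathbb L.\tag{5.2}$$
Here $\mathfrak a$ runs over representatives of the narrow ideal classes. For each $\mathfrak a$, we take $\zeta$ with vertices in $\mathfrak a\mathbb Z_{(\ell)}\setminus\mathfrak{la}\mathbb Z_{(\ell)}$; such vertices are good.

By 5.2, each term is independent of $\zeta$. By scaling, it depends only on the class of $\mathfrak a$. By Shintani's method [Sh, CN, CDG], the first components in the two cases are
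$$(\ell^2-1)(1-\mathrm N\mathfrak p)\zeta_F(-1)\qquad\text{and}\qquad2L(0,\chi).$$
These are nonzero, so we may define $\mathfrak z(F)$ and $\mathfrak z(\chi)$ by
$$\Sigma(\vartheta_0)\in\mathbb Q^\times\cdot(1,\mathfrak z(F)),\qquad\Sigma(\chi)\in\mathbb Q^\times\cdot(1,\mathfrak z(\chi)).$$

**Proposition 5.1.** *The invariant $\mathfrak z(F)$ is independent of $\mathfrak l$, and*
$$\sum_{\iota:F\to\mathbb C_p}\mathfrak z(\iota F)\equiv-\frac{\zeta_{F,p}'(-1)}{\zeta_{F,p}(-1)}.$$
*Here $\zeta_{F,p}$ interpolates $\zeta_F(1-m)$, without its Euler factors above $p$, for $m\equiv2\bmod2(p-1)$.*

*Proof.* Inserting a second factor $\ell'1_{\mathfrak l'\mid\mathfrak m}-1$, with $\ell'\neq\ell$, multiplies $\Sigma(\vartheta_0)$ by $\ell'^2-1$. The result is symmetric in the two primes, which proves the first assertion.

Similarly, omitting the multiples of another prime $\mathfrak p'\mid p$ multiplies $\Sigma(\vartheta_0)$ by $1-\mathrm N\mathfrak p'$. By [CN], the resulting sum, with $\mathrm N\mathfrak m^{m-1}$ in place of $\mathrm N\mathfrak m$, has first component $(\ell^m-1)\zeta_{F,p}(1-m)$. Differentiate at $m=2$, and use $\log\mathrm Ny=\sum_\iota\log\iota y$. $\square$

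## 6. Arithmetic Schottky groups

6.1. Let $\Gamma$ be arithmetic, and let $\mathfrak D$ be the discriminant of $B$. There is a character $\chi$ as in 5.3, with $\ell$ prime to $p\mathfrak D$, which equals $-1$ at every prime dividing $\mathfrak{pD}$.

Indeed, prescribe the local characters on a large finite set $S$ of places generating the class group. By Kummer theory and Chebotarev's theorem, their product on $O_S^\times$ is the Legendre symbol of infinitely many primes $\mathfrak l$ of degree one. This gives $\chi$.

Let $K/F$ be the corresponding CM extension. Then $B=K\oplus jK$, with $j^2=-\alpha$ and $\alpha\gg0$. Let $\mathfrak c$ run over the ideals of $K$ with $\alpha\mathrm N_{K/F}\mathfrak c=\mathfrak D$, modulo elements of norm one. This is a finite nonempty set. Each $R=O_K\oplus j\mathfrak c$ is an order, maximal away from $\mathfrak{lD}$. Let $G$ be the norm one group of $R[1/\mathfrak p]$.

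Fix integral representatives of the narrow classes of $F$, prime to $p\ell\mathfrak D$. Fix an ideal $\mathfrak N$ prime to $\mathfrak p$, divisible by $\mathfrak{lD}$ and by these representatives, whose principal congruence subgroup is neat. Choose a totally positive prime element $\varpi\equiv1\bmod\mathfrak N$, prime to $p\ell$. It splits in $K$.

For $\nu=\varpi^i$, define the Hecke polynomials $T_\nu\in\mathbb Q[T]$ by
$$\sum_iT_{\varpi^i}X^i=(1-TX+\mathrm N\varpi\,X^2)^{-1}.$$
Let $r(\mathfrak m)=\sum_{\mathfrak d\mid\mathfrak m}\chi(\mathfrak d)$, computed in $O[1/\mathfrak p]$. For $\mathcal P=\sum c_\nu T_\nu$, put
$$\mathcal E(\mathcal P)=\mathcal P(\mathrm N\varpi+1),\qquad\mathcal R(\mathcal P)=\sum c_\nu r(\nu),$$
$$S(\mathcal P)=\lim_{n\to\infty}\sum_\nu c_\nu\sum_{x+y=\nu}r(x)\,r(y\mathfrak D^{-1})\Big(2,\ \log\frac{xy}{\nu^2}\Big).$$
The inner sum is over $x,y\gg0$ with $\operatorname{ord}_\mathfrak p(xy)$ even and $\operatorname{ord}_\mathfrak px\ge-n$.

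**Proposition 6.1.** *Put $\Lambda=6\log c(\Gamma)/(g-1)$. There exist $\eta\in\mathbb C_p$, $A_1,A_2\in\mathbb Q^\times$, and $\mathcal P_1$ with $\mathcal E(\mathcal P_1)\ne0$, such that for every multiple $\mathcal P$ of $\mathcal P_1^2$ the limit exists, and in $\mathbb Q\oplus\mathbb C_p/\mathbb L$,*
$$S(\mathcal P)=A_1\mathcal E(\mathcal P)\,(1,-\Lambda-2\eta)+A_2\mathcal R(\mathcal P)\,(1,-\eta).$$

The proof occupies the rest of this section.

6.2. Let $\tau$ and $\bar\tau=j\tau$ be the fixed points of $K^\times$. By *CM points* we mean the points $P=b\tau$, $b\in B^\times$, and we put $\bar P=b\bar\tau$. Both lie over the same vertex of the Bruhat–Tits tree.

Choose the coordinate of 2.1 so that $B^\times$ acts by matrices with algebraic entries, and $\infty$ is not a CM point. Change the radii slightly so that no CM point lies on a circle $C_a$.

Hecke correspondences on $X_\Gamma$ are defined over $\overline{\mathbb Q}$. Indeed, étale covers of $X_\Gamma$ are, and so are nonconstant maps between $\overline{\mathbb Q}$-curves of genus $>1$. CM points are isolated fixed points of such correspondences, so they are algebraic. Let $\xi$ be a local parameter over $\overline{\mathbb Q}$ at a CM point. Using the correspondences again, we see that $\eta=\log(d\xi/dz)$ is independent of the point modulo $\mathbb L$.

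Fix $\mathfrak c$. Let $\Delta_\nu(b\tau)$ be the number of fractional ideals $\mathfrak x$ of $O_K[1/\mathfrak p]$ satisfying
$$b\mathfrak x\subset R[1/\mathfrak p],\qquad\mathrm{Nrd}(b)\,\mathrm N_{K/F}\mathfrak x=(\nu).$$
This is a $G$-invariant divisor with finitely many points over each vertex. Let $T$ act by the elements of $R[1/\mathfrak p]$ of norm $\varpi$, modulo $G$. Strong approximation gives $\Delta_\nu=T_\nu\Delta_1$.

For $P=b\tau$ with $b=1+j\beta$ and $\beta\ne0$, put $x=\nu/\mathrm{Nrd}(b)$ and $y=\nu-x$. The vertices of $P$ and $\tau$ are at distance $\max(0,-\operatorname{ord}_\mathfrak px)$, and
$$\frac{(\tau-P)(\tau-\bar P)(\bar\tau-P)(\bar\tau-\bar P)}{(P-\bar P)^2(\tau-\bar\tau)^2}=-\frac{xy}{\nu^2}.\tag{6.1}$$

The integral ideals $\mathfrak x$ and $\beta\mathfrak x\mathfrak c^{-1}$ have norms $(x)$ and $y\mathfrak D^{-1}$. Conversely, suppose that ideals with these norms exist and that $\operatorname{ord}_\mathfrak p(xy)$ is even. Then $y/\alpha x$ is a local norm away from $\mathfrak l$, hence a global norm. The two ideals determine $\mathfrak c$, and they determine $\beta$ up to the $w_K$ roots of unity. So, after summing over $\mathfrak c$, the points with invariants $(x,y)$ have total multiplicity
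$$w_K\,r(x)\,r(y\mathfrak D^{-1}).\tag{6.2}$$

6.3. Let $e$ be an oriented edge of the tree. The points of $\mathbb P^1(\mathbb C_p)$ over $e$ or beyond it form an open disc, the *front* of $e$. Its complement is the *back*. Let $\mathcal O_e$ be the space of rigid functions on the back, and write $\langle\ ,\ \rangle$ for the determinant of two vectors.

Let $\mathcal N_e$ consist of the functions
$$f(\mathbf z)=m\log\langle\mathbf z,v\rangle+h(z)$$
of a vector $\mathbf z$ above the back, where $v$ is front, $h\in\mathcal O_e$ and $m\in\mathbb Q$. We call $m$ the *mass* of $f$. An element $\gamma\in PGL_2(F_\mathfrak p)$ maps $\mathcal N_e$ to $\mathcal N_{\gamma e}$ by $f\mapsto f(\gamma^{-1}\mathbf z)+\frac m2\log\det\gamma$. If $e'$ is beyond $e$, restriction $\mathcal O_{e'}\to\mathcal O_e$ has norm $1$, and has norm $<1$ modulo constants.

Put
$$\psi_P(\mathbf z)=\log\frac{\langle\mathbf z,P\rangle\langle\mathbf z,\bar P\rangle}{\langle P,\bar P\rangle},$$
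so that $\gamma\psi_P=\psi_{\gamma P}$. We evaluate it on $(z,1)$, or on $(1,0)$ for $z=\infty$.

Consider $G$-invariant functions on oriented edges. By the maximum principle and strong approximation, the generalized eigenspace of $T$ for $\mathrm N\varpi+1$ consists of the functions of the parity of the edge. Choose $\mathcal P_1$, with $\mathcal E(\mathcal P_1)\ne0$, which maps into this eigenspace. Put $\Delta=\mathcal P\Delta_1$, where $\mathcal P_1^2$ divides $\mathcal P$.

**Lemma 6.2.** *The sum of $\Delta(P)\psi_P$ over the points $n$ steps beyond $e$ tends to $0$ pointwise on the back of $e$. So does its mass.*

*Proof.* On equivariant families $(f_e\in\mathcal N_e)$, let $(Uf)_e$ be the sum of the $f_{e'}$ over the successors $e'$ of $e$. The sums in question have the form $x_n=(U^n\mathcal P_1^2f)_e$.

The family $h=(U^2-\mathrm N\mathfrak p^2)\mathcal P_1f$ has mass zero. Hence $U^rh$ is bounded, and tends to $0$ modulo families of constants. On families of constants, $U^n\mathcal P_1\to0$. So $U^n\mathcal P_1h\to0$, which says $x_{n+2}-\mathrm N\mathfrak p^2x_n\to0$. Therefore $x_n\to0$. $\square$

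Thus summation over increasing balls, written $\sum^*$, is defined on half-trees and on the whole tree. It is finitely additive and independent of the centre. The number $m(e)=2\sum^*_{P\text{ beyond }e}\Delta(P)$ is a rational geometric series depending only on the parity of $e$. Put $l=-\sum^*\Delta(P)$. After scaling $\mathcal P$, we may assume that $\Delta$, $m(e)$ and $l\ge0$ are integral.

6.4. Choose an end $a_e$ beyond each edge, and put
$$f_n=\prod_P\big((z-P)(z-\bar P)\big)^{\Delta(P)}\prod_e(z-a_e)^{m(e)}.$$
Here $P$ lies over the ball of radius $n$, and $e$ runs over the edges leaving it. The ratio $f_{n+1}/f_n$ is a product of functions with divisors of degree zero in small discs. So $f_n$ converges to a meromorphic function $f_0$ with divisor $\sum\Delta(P)(P+\bar P)$ away from $\infty$, and $f_0\sim z^{-2l}$ at $\infty$.

For each $r$ and large $n$, the sum $\sum_em(e)\log(z-a_e)$ splits into blocks of $\mathrm N\mathfrak p^r$ nearly equal terms. Hence it tends to $0$, and
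$$\log f_0(z)=\sum\nolimits^*\Delta(P)\psi_P(z)-W,\qquad W=\sum\nolimits^*\Delta(P)\psi_P(\infty).$$

Consequently, each $\gamma\in G$ multiplies $f_0dz^l$ by a constant with logarithm $0$. Along $e$, the valuation of $f_0dz^l$ has slope $m(e)+l$, up to a fixed sign. So its value at a vertex depends only on parity, and these constants are roots of unity. After scaling $\mathcal P$ again, they are $1$.

The divisor of $f_0dz^l$ is algebraic. Hence a constant multiple $f\,dz^l$ is defined over $\overline{\mathbb Q}$, and we may write
$$\log f(z)=C+\sum\nolimits^*\Delta(P)\psi_P(z).\tag{6.3}$$
Comparing degrees shows that $l$ is a positive constant times $\mathcal E(\mathcal P)$.

**Lemma 6.3.** $C\equiv-l(\Lambda+\eta)$.

*Proof.* Taking the norm from $\Gamma\cap G$ to $\Gamma$ multiplies $C$ and $l$ by the index. So we may assume that $f\,dz^l$ and $\Delta$ are $\Gamma$-invariant.

We have $\log f_\infty=C+W$. The approximation by $f_n$ gives
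$$\log G_a\equiv\log f_\infty+\sum\nolimits^*_{P\notin D_a}\Delta(P)\log\big((z_a-P)(z_a-\bar P)\big).$$
The last logarithm equals $\psi_{\gamma_{-a}P}(\infty)-\psi_P(\infty)+\log\rho_a$. Let $W_a$ be the part of $W$ coming from $D_a$. Then the sum is congruent to $W_{-a}-(W-W_a)$, and $\sum_aW_a\equiv W$.

Hence $\log J(f)\equiv(2g-2)C$. Corollary 4.2 now gives $-12l\log c(\Gamma)\equiv(2g-2)(C+l\eta)$. $\square$

*Proof of Proposition 6.1.* The order of $f$ at $\tau$ and at $\bar\tau$ is $n_0=\Delta(\tau)+\Delta(\bar\tau)$. This is $\mathcal R(\mathcal P)$, or $2\mathcal R(\mathcal P)$ if $\mathfrak D=(1)$. Since $f\,dz^l$ is algebraic, the logarithm of its leading coefficient at either point is congruent to $(n_0+l)\eta$.

By (6.3) and Lemma 6.3,
$$\sum\nolimits^*_{P\ne\tau,\bar\tau}\Delta(P)\big(2,\ \psi_P(\tau)+\psi_P(\bar\tau)\big)=-2l\,(1,-\Lambda-2\eta)-2n_0\,(1,-\eta).$$
Sum over $\mathfrak c$, and apply (6.1) and (6.2). $\square$

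## 7. Eisenstein and winding classes

We now compute the same limit on $GL_2(F)$.

**Proposition 7.1.** *There exist $A_3,A_4\in\mathbb Q$ and $\mathcal P_2$ with $\mathcal E(\mathcal P_2)\ne0$, such that for every multiple $\mathcal P$ of $\mathcal P_1^2\mathcal P_2^4$,*
$$S(\mathcal P)=A_3\mathcal E(\mathcal P)\,\big(1,\,2\mathfrak z(\chi)-2\mathfrak z(F)\big)+A_4\mathcal R(\mathcal P)\,\big(1,\,\mathfrak z(\chi)\big).$$

7.1. Let $V=F^2$, with basis $e_1,e_2$. Fix one of the $\mathrm N\mathfrak p-1$ edges $e$ leaving the standard vertex for which $e_1$ and $e_2$ are both back. Let $\Pi$ be its stabilizer in the principal congruence subgroup of level $\mathfrak N$ of $SL_2(O[1/\mathfrak p])$. Write $\mathcal O=\mathcal O_e$ and $\mathcal N=\mathcal N_e$.

Let $\mathcal S$ be the set of back cusps, that is, of back $F$-lines. Let $\mathcal S_0\subset\mathcal S$ consist of those congruent to a coordinate axis modulo $\mathfrak l$. Write $H^j_{\mathcal S}$ and $H^j_{\mathcal S_0}$ for the cohomology of $\Pi$ relative to the stabilizers $\Pi_s$ of these cusps.

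The Hecke operator $T$ of determinant $\varpi$ acts on these groups. Choose $h>0$ with $\mathfrak p^h=(\pi)$, where $\pi\gg0$ and $\pi\equiv1\bmod\mathfrak N$. Let $U$ now be the Hecke operator which sums over the edges $2h$ steps beyond $e$. It commutes with $T$.

For a cusp $s$, let $N_s\cong\mathbb Z^d$ be the unipotent part of $\Pi_s$. The *period at $s$* of a class of degree $d$ is its value on the fundamental class of $N_s$. For coefficients $\mathcal N/\mathbb L$ and a back cusp $s=F\mathbf s$, we compose with
$$f\mapsto(\operatorname{mass}f,\ f(\mathbf s))\in\mathbb Q\oplus\mathbb C_p/\mathbb L.$$

The $d$-dimensional flat from $Fe_1$ to $Fe_2$, modulo diagonal units, is a relative cycle. Let $\sigma$ be evaluation on it, followed by $f\mapsto(\operatorname{mass}f,\ f(e_1)+f(e_2))$.

**Lemma 7.2.** *There exists $\mathcal P_2$, with $\mathcal E(\mathcal P_2)\ne0$, having the following properties.*

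(1) *For $\Phi\in H^d_{\mathcal S}(\mathcal N)$, the class $\mathcal P_2^2\Phi$ lies in the image of $1-U$, and $\sigma(U^n\mathcal P_2^2\Phi)\to0$.*

(2) *If $\Xi\in H^d_{\mathcal S_0}(\mathcal N/\mathbb L)$ is fixed by $U$ and has zero periods at all back cusps, then $\mathcal P_2^2\Xi=0$.*

*Proof.* We use the following results of Harder on cohomology with constant coefficients ([H], [Fr, Ch. III]). For $j<d$, the group $H^j(\Pi)$ is spanned by invariant forms, and $H^j(\Pi_s)=H^j(\Pi_s/N_s)$. The classes in $H^d(\Pi)$ with zero periods at all cusps are spanned by invariant forms and cusp forms.

The number $\mathrm N\varpi+1$ is not an eigenvalue of $T$ on cusp forms. Choose $\mathcal P_2$ which maps $H^d_{\mathcal S}(\mathbb Q)$ and $H^d_{\mathcal S_0}(\mathbb Q)$ into the generalized eigenspaces for this number.

On each of the following spaces, $U$ is $\mathrm N\mathfrak p^{2h}$ times an operator preserving a lattice.

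- The invariant forms.
- The sum of the $H^j(\Pi_s)$ over back cusps, for $j<d$. Here $N_s$ permutes the edges in the definition of $U$ transitively.
- The front periods of classes with zero back periods. Here only the edge pointing to $s$ contributes, and $N_s$ has index $\mathrm N\mathfrak p^{2h}$ in the corresponding group for that edge.

By the long exact sequence, for both $\mathcal S$ and $\mathcal S_0$:

$(*)$ $U$ is topologically nilpotent on the relative $H^{d-1}(\mathbb Q)$, and on $\mathcal P_2$ of the relative classes in $H^d(\mathbb Q)$ with zero back periods.

Compute cohomology from a finite free resolution. Then $U$ has a lift to cochains of norm $\le1$ for $\mathcal O$, and of norm $<1$ for $\mathcal O/\mathbb C_p$. In particular, $1-U$ is bijective on the cohomology of $\mathcal O/\mathbb C_p$.

(1) Let $\beta\in H^d_{\mathcal S}(\mathcal O)$. The series $\sum U^n\beta$ converges modulo constants. Its sum lifts to $\mathcal O$, because the connecting map is continuous with finite-dimensional target. By $(*)$, it follows that $\mathcal P_2\beta\in\operatorname{im}(1-U)$. As in Lemma 6.2, we also have $\sigma(U^n\mathcal P_2\beta)\to0$.

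Let $Q$ be the characteristic polynomial of $U$ on $\mathcal P_2H^d_{\mathcal S}(\mathbb Q)$. Then $Q(U)\mathcal P_2\Phi$ comes from such a class $\beta$. All roots of $Q$ have absolute value $<1$, so both assertions follow.

(2) By $(*)$, the class $\mathcal P_2\Xi$ has mass zero, so it comes from $\mathcal O/\mathbb L$. We can choose the lift fixed by $U$, since $1-U$ is bijective on $H^{d-1}_{\mathcal S_0}(\mathbb Q)$.

Its image with coefficients $\mathcal O/\mathbb C_p$ then vanishes. In the same way, it comes from a fixed class in $H^d_{\mathcal S_0}(\mathbb Q)\otimes\mathbb C_p/\mathbb L$. This class has zero back periods, so $\mathcal P_2$ kills it by $(*)$. $\square$

7.2. Let $\mathfrak a,\mathfrak b$ be among the chosen ideal class representatives, with $\mathfrak b$ fixed for now. Put $L_\mathfrak a=\mathfrak a\oplus\mathfrak{ab}$, and let $L_\mathfrak a^\vee$ be its dual for $\langle\ ,\ \rangle$. For $\mathfrak d\mid\mathfrak D$, put
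$$\phi_{\mathfrak a,\mathfrak d}(v)=\chi(\mathfrak b)\Big(\frac{v_1v_2}{\mathfrak l}\Big)\qquad\text{on }(\mathfrak a\oplus\mathfrak{dab})[1/\mathfrak p],$$
and extend it by zero.

As *vertices* we take the back vectors which are integral above $\ell$ and congruent modulo $\mathfrak l$ to a nonzero multiple of $e_1$ or $e_2$. They are good. Their chain complex, modulo tuples contained in an $F$-line, computes cohomology relative to $\mathcal S_0$.

The chain maps below are equivariant for $\Pi\times E$, where $E$ acts by scalars. They give classes of degree $2d-1$. The slant product with the fundamental class of $E$ then gives classes in $H^d_{\mathcal S_0}(\mathcal N/\mathbb L)$. The scalars $\pi$ and $\varpi$ act trivially on this group, since they fix all cusps and act trivially on the coefficients.

Define $\mathrm{Eis}_\mathfrak d$ by (5.1), with $f(v)=\log\langle\mathbf z,v\rangle$, and with $\sum_\mathfrak a\phi_{\mathfrak a,\mathfrak d}$ restricted to front vectors primitive at $\mathfrak p$.

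Such vectors for the edges in the definition of $U$ partition $\pi^{-1}$ times those for $e$. Also, the indicator functions of the sublattices of index $\varpi$ in a lattice $L$ sum to $1_L+\mathrm N\varpi\,1_{\varpi L}$. Hence
$$U\,\mathrm{Eis}_\mathfrak d=\mathrm{Eis}_\mathfrak d,\qquad T\,\mathrm{Eis}_\mathfrak d=(\mathrm N\varpi+1)\,\mathrm{Eis}_\mathfrak d.\tag{7.1}$$

For $u\ne0$, put $w^u=\langle w,u\rangle w$ if $w\notin Fu$, and $w^u=w$ otherwise. Define the *winding class* $\mathrm W$ by
$$(w_1,\dots,w_j)\mapsto\sum_\mathfrak a\sum_u\sum\nolimits^{\rm reg}_v\phi_{\mathfrak a,\mathfrak D}(v)\,[w_1^u,\dots,w_j^u]_v\otimes\log\langle\mathbf z,v\rangle.\tag{7.2}$$
Here $u\in L_\mathfrak a^\vee[1/\mathfrak p]$ is back, $v$ is front and primitive at $\mathfrak p$, and $\langle v,u\rangle=1$. In particular, $u$ is primitive in $L_\mathfrak a^\vee$.

Only finitely many $u$ contribute. First suppose that $u$ is parallel to no $w_i$. Then
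$$v=\sum t_i\langle w_i,u\rangle w_i,\qquad t_i\ge0,\qquad\sum t_i\langle w_i,u\rangle^2=1.$$
Taking traces shows that $|v|\min_i|\langle w_i,u\rangle|$ is bounded, for Euclidean norms. So $v$ and some $\langle w_i,u\rangle$ lie in finite sets. They determine $u$, because $v$ is front and $w_i$ is back.

If $u$ is parallel to some $w_i$, it is determined up to a unit. The last displayed equation leaves finitely many choices. The slice of the cone by $\langle v,u\rangle=1$ is unbounded only along the good vectors $w_i\in Fu$, so the sum over $v$ is defined.

A positive relation among the $w_i^u$ can involve only these good vectors. Hence (7.2) is a chain map, as in 5.2.

Define $\mathrm W'$ similarly, with the same lattices and weights, but with $u$ front and primitive at $\mathfrak p$ and $v$ back. Its summand is
$$(-1)^d\phi_{\mathfrak a,\mathfrak D}(v)\,[w_1^{-v},\dots,w_j^{-v}]_u\otimes\log\langle\mathbf z,u\rangle.$$
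This sum is finite, since $\phi_{\mathfrak a,\mathfrak D}$ vanishes on the lines in $\mathcal S_0$.

7.3. We normalize $\sigma$ by representing it by the join $\zeta e_1*\zeta e_2$. Here $\zeta$ is a fundamental cycle of a sufficiently small finite index subgroup $E'\subset E$, and the join is a relative cycle for $E'\times E'$.

We have $(te_1)^u=t^2u_2e_1$ and $(te_2)^u=-t^2u_1e_2$. So a pair $(v,u)$ with nonzero coordinates contributes only if
$$x=v_1u_2\gg0,\qquad y=-v_2u_1\gg0.\tag{7.3}$$
In that case, by the fundamental domain property in 5.3, its $E'\times E'$-orbit is counted once, with the sign of $\mathrm N(v_1v_2)$. The same rule, with the same sign, holds for $\mathrm W'$.

**Lemma 7.3.** *The class $(U-1)(\mathrm W+\mathrm W')$ is the image of a class $\Phi\in H^d_{\mathcal S}(\mathcal N)$. The class $\Phi$ is given by (7.2) with coefficient*
$$\log\frac{\langle\mathbf z,v\rangle\langle\mathbf z,u\rangle}{\langle v,u\rangle},$$
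*summed over the pairs of front vectors whose apartment has distance between $1$ and $2h$ from the standard vertex.*

*Proof.* After rescaling by $\pi$, the class $U\mathrm W$ is the sum over pairs with $v$ front and $u$ back for one of the edges $2h$ steps beyond $e$. Thus $(U-1)\mathrm W$ and $(U-1)\mathrm W'$ are sums over the stated pairs. No regularization occurs in them, so all back vectors may be used as vertices.

Both therefore come from classes in $H^d_{\mathcal S}(\mathbb Q[\mathcal F])$, where $\mathcal F$ is the set of ordered pairs of distinct front lines. It suffices to show that these two classes agree.

Each pair of lines has the same total weight in both sums, because $\mathfrak a$ runs over all ideal classes. So the rule (7.3), applied in another basis, shows that the two classes agree on the flat joining any two back cusps. For $d=1$ this is enough.

For $d>1$, let $\Pi_0\cong\mathbb Z^{d-1}$ be the stabilizer of an element of $\mathcal F$. Poincaré duality and Shapiro's lemma give
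$$H^d_{\mathcal S}(\mathbb Q[\Pi/\Pi_0])=H_{d-1}\big(\Pi_0,\ \mathrm{Div}^0(\text{front cusps})\big).$$
This is one-dimensional, since $\Pi_0$ fixes two cusps and acts freely on the others. By weak approximation, two back cusps can be chosen to interlace the given pair at every real place. By (7.3), their flat detects this line. $\square$

**Lemma 7.4.** *There are $a_\mathfrak d\in\mathbb Q$, independent of $e$ and $\mathfrak b$, with the following property. Put $\mathrm{Eis}=\sum a_\mathfrak d\mathrm{Eis}_\mathfrak d$ and*
$$\mathrm{Eis}^\sharp=\mathrm{Eis}-\mathfrak z(F)\operatorname{mass}(\mathrm{Eis}),$$
*where the last term has constant coefficients. Then $\mathrm{Eis}^\sharp$ and $\mathrm W+\mathrm W'$ have the same periods at all back cusps.*

*Proof.* All periods vanish on $\mathcal S_0$. For another back cusp $s=F\mathbf s$, normalize $\langle e_1,\mathbf s\rangle=1$. For $v\in L_\mathfrak a$, put
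$$t=\langle v,\mathbf s\rangle,\qquad\mathfrak m=t\langle L_\mathfrak a,\mathbf s\rangle^{-1}.$$

For given $t$, there are front vectors primitive at $\mathfrak p$ only if $\mathfrak p\nmid\mathfrak m$. They then form $\kappa_s\mathrm N\mathfrak m$ orbits under $N_s$, where the covolume factor $\kappa_s$ is independent of $\mathfrak a$ and $t$.

Let $\mathfrak d_s$ be the product of the primes of $\mathfrak D$ modulo which $s$ is $Fe_1$, and put $\mathfrak d'=\gcd(\mathfrak d,\mathfrak d_s)$. Summing the Legendre symbol of a quadratic polynomial, we find that the average of $\phi_{\mathfrak a,\mathfrak d}$ on these orbits is
$$\chi(\mathfrak b)\Big(\frac{\mathbf s_1\mathbf s_2}{\mathfrak l}\Big)\cdot\frac{\ell1_{\mathfrak l\mid\mathfrak m}-1}{\ell}\cdot\frac{1_{\mathfrak d'\mid\mathfrak m}}{\mathrm N(\mathfrak d/\mathfrak d')}.\tag{7.4}$$
Let $\kappa_s'$ be $\kappa_s$ times the sign at the front of (7.4).

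Represent the fundamental class of $N_s\times E$ by a product cycle with vertices $\epsilon ne_1$, where $\epsilon\in E$ and $n\in N_s$. Over each cone of the cycle $\zeta$ for $E$, the resulting cones cover every fibre of $v\mapsto t$ with degree one modulo $N_s$. Push forward by $v\mapsto t$, and use (5.2). The period of $\mathrm{Eis}_\mathfrak d$ is then
$$\kappa_s'\,\frac{\mathrm N\mathfrak d'^2}{\ell\,\mathrm N\mathfrak d}\,\Sigma(\vartheta_0).\tag{7.5}$$

For $\mathrm W$, adjoin pairs $(w,w')$ of independent vectors as further vertices, with
$$(w,w')^u=\langle w,u\rangle w+\langle w',u\rangle w'.$$
The finiteness argument of 7.2 still applies, so (7.2) extends and defines the same class. Use the vertices $\epsilon n(M\mathbf s,M^{-1}e_1)$, with $M$ a large integer.

If $u\notin s$, the Cauchy–Schwarz inequality shows that a contributing $v$ has $|\langle v,\mathbf s\rangle|=O(M^{-2})$, uniformly in $u$. This is impossible for large $M$, since $v$ is front. For $u\in s$, the degree argument counts each $N_s\times E$-orbit of pairs once. These are the pairs with $\mathfrak m=(1)$.

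The sum is finite, so its second component lies in $\mathbb L$. By (7.4), the period of $\mathrm W$ is $\kappa_s'(1,0)$ times a rational number depending only on $\mathfrak d_s$. The same holds for $\mathrm W'$, where the weight is the value of $\phi_{\mathfrak a,\mathfrak D}$ on a primitive vector of $s$.

The matrix $\big(\mathrm N\gcd(\mathfrak d,\mathfrak d_s)^2/\mathrm N\mathfrak d\big)$ is a tensor product of invertible $2\times2$ matrices. Since $\Sigma(\vartheta_0)\in\mathbb Q^\times(1,\mathfrak z(F))$, the lemma follows from (7.5). $\square$

7.4. *Proof of Proposition 7.1.* Choose $\mathcal P_2$ which works for all edges $e$, and write $\mathcal P=\mathcal P'\mathcal P_2^4$. By Lemma 7.2 (1), there is $\Psi\in H^d_{\mathcal S}(\mathcal N)$ with $(1-U)\Psi=\mathcal P_2^2\Phi$, and
$$\sigma(\mathcal P'\mathcal P_2^2\Psi)=\sum_{n\ge0}\sigma(U^n\mathcal P\Phi).$$
This identity holds before reduction modulo $\mathbb L$.

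By (7.1) and Lemmas 7.3 and 7.4, the class $\Psi+\mathcal P_2^2(\mathrm W+\mathrm W'-\mathrm{Eis}^\sharp)$ satisfies the hypotheses of Lemma 7.2 (2). Hence, in $\mathbb Q\oplus\mathbb C_p/\mathbb L$,
$$\sum_{n\ge0}\sigma(U^n\mathcal P\Phi)+\sigma(\mathcal P\mathrm W+\mathcal P\mathrm W')=\mathcal E(\mathcal P)\,\sigma(\mathrm{Eis}^\sharp).\tag{7.6}$$
We sum (7.6) over $e$ and $\mathfrak b$. Then "front and primitive" becomes "both coordinates are units at $\mathfrak p$".

On the right, $\sigma(\mathrm{Eis}_\mathfrak d)$ becomes the integral of $(1,\log v_1+\log v_2)$ against a product of two of the measures defining $\Sigma(\chi)$. The right side is therefore a constant times
$$\mathcal E(\mathcal P)\,\big(1,\,2\mathfrak z(\chi)-2\mathfrak z(F)\big).$$

On the left, $T_\nu$ replaces the condition $\langle v,u\rangle=1$ by $\langle v,u\rangle=\nu$, and divides the vectors $\langle w,u\rangle w$ by $\nu$. The rule (7.3) is unchanged. A pair with nonzero coordinates thus has signed weight
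$$\chi(v_1\mathfrak a^{-1})\,\chi(v_2(\mathfrak{ab})^{-1}).$$

Fix $(x,y)$ with $x+y=\nu$. For $\mathrm W$ and $\Phi$, the ideals $v_1\mathfrak a^{-1}$ and $v_2(\mathfrak{Dab})^{-1}$ run equally often over the divisors prime to $\mathfrak p$ of $(x)$ and $y\mathfrak D^{-1}$. The total weight is $\kappa\,r(x)r(y\mathfrak D^{-1})$, for a constant $\kappa\ne0$. The three classes contribute as follows.

- The class $U^n\Phi$ gives the terms with $2hn<-\operatorname{ord}_\mathfrak px\le2h(n+1)$, with value $(2,\log(xy/\nu^2))$.
- The class $\mathrm W$ gives the finitely many terms with $x$ integral at $\mathfrak p$, with value $(1,0)$ modulo $\mathbb L$.
- The class $\mathrm W'$ gives the same terms as $\mathrm W$, multiplied by $(-1)^{\operatorname{ord}_\mathfrak p(xy)}$. Indeed, $u_1$ and $u_2$ are then the units at $\mathfrak p$, and $\chi(\mathfrak p)=-1$.

Together these contributions are $\kappa S(\mathcal P)$.

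There remain the terms of $\mathrm W$ with $u_1u_2=0$. If $u_1=0$, the sum over $v_1u_2=\nu$ gives a constant times $r(\nu)$, and the regularized sum over $v_2$ gives a constant times $\Sigma(\chi)$. The case $u_2=0$ is symmetric, and occurs only if $\mathfrak D=(1)$. These terms sum to a constant times $\mathcal R(\mathcal P)(1,\mathfrak z(\chi))$. $\square$

## 8. Rationality of Ruelle zeta values

**Theorem 8.1.** *For every arithmetic Schottky group $\Gamma\subset PGL_2(F_\mathfrak p)$ of rank $g$,*
$$\log c(\Gamma)\equiv\frac{g-1}{3}\,\mathfrak z(F).$$

*Proof.* We first show that $\mathcal E$ and $\mathcal R$ are linearly independent on the ideal $(\mathcal P_1^2\mathcal P_2^4)$. Otherwise $\mathcal R$ would vanish on a nonzero ideal of $\mathbb Q[T]$. Then
$$\frac X{(1-X)^2}=\sum_i\mathcal R(T_{\varpi^i})X^{i+1}=\mathcal R\big((X^{-1}+\mathrm N\varpi\,X-T)^{-1}\big)$$
would be a rational function of $X^{-1}+\mathrm N\varpi\,X$. This is false, since it is not invariant under $X\mapsto1/(\mathrm N\varpi\,X)$.

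We may therefore compare coefficients in Propositions 6.1 and 7.1. The first components give $A_1=A_3$ and $A_2=A_4$. The second components then give
$$-\eta\equiv\mathfrak z(\chi),\qquad-\Lambda-2\eta\equiv2\mathfrak z(\chi)-2\mathfrak z(F).$$
Hence $\Lambda\equiv2\mathfrak z(F)$, which is the assertion. $\square$

**Corollary 8.2.** (1) *For every $k\ge1$,*
$$\log\frac{Z(k)}{\Omega_k}\equiv\frac{(g-1)d_k}{3}\,\mathfrak z(F),\qquad\log R_\Gamma(k)\equiv\log\frac{\Omega_{k+1}}{\Omega_k}+4k(g-1)\,\mathfrak z(F).$$

(2) *If $F/\mathbb Q$ is Galois, then $\mathfrak z(F)\equiv-\zeta_{F,p}'(-1)/(d\,\zeta_{F,p}(-1))$. In particular, for $F=\mathbb Q$ and the Kubota–Leopoldt function $\zeta_p$,*
$$\log R_\Gamma(k)\equiv\log\frac{\Omega_{k+1}}{\Omega_k}-\frac{48k(g-1)}{p-1}\,\zeta_p'(-1).$$

(3) *Let $\Gamma$ and $\Gamma'$ be arithmetic Schottky groups of ranks $g$ and $g'$ for the same field $F\subset\mathbb C_p$, not necessarily commensurable. Then $c(\Gamma)^{g'-1}/c(\Gamma')^{g-1}$ is algebraic.*

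*Proof.* Apply Theorem 8.1, Corollary 4.2 and Proposition 5.1, together with $\zeta_p(-1)=(p-1)/12$. $\square$
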